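\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

\title{Random walks across arbitrary thin barriers:\\ a classification of the scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
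\maketitle

\begin{abstract}
We study reversible random walks on $\Z^d$ whose jump rates are modified near a Lipschitz hypersurface. Away from it, the jumps only need a finite variance. Near it, no structure is imposed beyond uniform bounds on the jumps and on the reversible measure. We prove that the limit points under diffusive scaling are exactly the partially reflected Brownian motions whose permeability is a measure on the hypersurface, and that convergence is equivalent to that of the effective conductances of the barrier. The permeability is computed for long-range dispersal, for a wall with gates and for curved $C^1$ membranes. In dimension one we also remove the reversibility assumption, which cannot be done in higher dimensions.

\textbf{Keywords:} partially reflected Brownian motion; snapping out Brownian motion; invariance principle; effective conductance; barriers to gene flow.

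\textbf{MSC:} 60F17, 60J46, 60J65, 60J70
\end{abstract}

\section*{Introduction}

A river, a road or a mountain ridge slows down the exchange of migrants between two regions. Backwards in time, it is an obstacle for the random walk followed by the ancestors of a sampled individual. To infer such barriers from genetic data, one replaces this walk by a diffusion with a permeability parameter \cite{RKFB}. But real barriers are curved and have gaps, and offspring do not only settle in adjacent demes. We ask which barriers lead to such a diffusion, and with what permeability.

\paragraph*{Stepping stone model with a barrier}
Building on a model of Nagylaki \cite{Nag}, Forien \cite{For} considered the simple random walk on $\Z$ in which the rates of $K$ consecutive bonds are multiplied by $c_n$, with $K$ fixed. He proved that if $\sqrt n\,c_n/K\to\gamma\in[0,\infty]$, the rescaled walk started away from the origin converges to \emph{partially reflected Brownian motion}. This process is governed by the transmission condition
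\begin{equation}\label{eq:robin}
f'(0^-)=f'(0^+)=\gamma\,\big(f(0^+)-f(0^-)\big).
\end{equation}
It is also called snapping out Brownian motion \cite{Lej}, or Brownian motion with a hard membrane \cite{MP}.

\paragraph*{Other scaling limits}
Erhard, Franco and da Silva \cite{EFS} obtained rates of convergence for a single slow bond. Li \cite{Li} treated nearest-neighbour walks on two half-lines with general jump laws at the two origins. Jumps with finite variance were handled in \cite{IP,PP} for a finite membrane which does not depend on $n$; the limit is then a skew Brownian motion. For diffusions, Li and Sun showed that the limit is decided by the total resistance of a one-dimensional barrier \cite{LS1}, and studied a shrinking strip in the plane \cite{LS2}.

In higher dimensions, the closest result is due to Erhard, Franco, Pimenta and Schmid \cite{EFPS}. For a compact membrane of class $C^{3,\beta}$, they construct snapping out Brownian motion and prove that one nearest-neighbour walk, with weights tuned to the normal vector, converges to it. They leave open whether other microscopic rules have the same limit. Hydrodynamic limits for exclusion processes with curved slow membranes are proved in \cite{FNV,FT}.

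\paragraph*{Arbitrary thin barriers}
Theorem~\ref{thm:main} settles the question for reversible walks. It holds in every dimension, for every symmetric dispersal law with finite variance and every uniformly Lipschitz interface. The barrier may have any width $o(\sqrt n)$ and any internal structure, subject to uniform bounds. The theorem identifies all limit points and gives a necessary and sufficient condition for convergence. For periodic barriers this condition involves a single number (Theorem~\ref{thm:periodic}). In dimension one, Theorem~\ref{thm:oned} gives a necessary and sufficient condition without reversibility, and contains the theorem of \cite{For}.

Theorem~\ref{thm:main} is modelled on work of Dal Maso, Franzina and Zucco \cite{DFZ} on Neumann sieves. For elliptic problems in the continuum, they describe the limiting transmission condition by a measure, characterise the measures which occur, and recover them from local minimum problems. We carry out this programme for lattice walks with unbounded jumps, and for the laws of paths. Tightness rests on the forward-backward decomposition of Lyons and Zheng \cite{LZ}. The use of exit probabilities in Theorem~\ref{thm:oned} is in the spirit of Freidlin and Wentzell \cite{FW}.

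We do not give rates of convergence, and we exclude the sticky and jumping boundaries of \cite{Li}. As in the theorem of \cite{For}, walks start away from the barrier and converge as paths in $\R^d$. The result of \cite{EFPS}, for a rule which is not symmetric, also allows starting points on the membrane and records the side.

Section~\ref{sec:results} states the results. Section~\ref{sec:construction} constructs the limiting energy, and Section~\ref{sec:convergence} proves Theorem~\ref{thm:main}. Permeabilities are computed in Section~\ref{sec:computation}, and Section~\ref{sec:oned} deals with non-reversible barriers.

\section{Main results}\label{sec:results}

\subsection{Definition of partially reflected Brownian motion}

\paragraph*{The interface}
Let $d\ge1$. We split $\R^d$ into two open sets $\Omega_+,\Omega_-$ and their common boundary $\Sigma$, which is \emph{uniformly Lipschitz}. That is, in every ball of some fixed radius centred on $\Sigma$, and in suitable orthonormal coordinates, $\Omega_\pm$ are the regions above and below the graph of an $L$-Lipschitz function, with $L$ fixed. We write $S$ for surface measure on $\Sigma$ and $\one_\pm$ for the indicator of $\Omega_\pm$.

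Set $H^1=H^1(\R^d)$ and $H=H^1(\R^d\setminus\Sigma)$. Functions in $H^1$ are always taken quasi-continuous, and ``q.e.'' means outside a polar set. We recall from \cite[Chapter~2]{FOT} that a convergent sequence in $H^1$ has a q.e.\ convergent subsequence, and that every non-polar Borel set carries a non-zero finite measure which charges no polar set.

By the extension theorem \cite[Chapter~VI]{Stein}, each $f\in H$ is of the form $f_+\one_++f_-\one_-$, where $f_\pm\in H^1$ depend linearly and continuously on $f$. Its \emph{jump} $[f]=f_+-f_-$ is defined q.e.\ on $\Sigma$ and does not depend on the extensions. It vanishes $S$-a.e.\ if and only if $f\in H^1$.

\paragraph*{Definition}
Fix population densities $N_\pm>0$ and dispersal rates $p_\pm:\Z^d\setminus\{0\}\to\R_+$. We assume that $p_\pm$ is symmetric, that its support generates $\Z^d$, and that $\sum_z|z|^2p_\pm(z)<\infty$. Let $A_\pm=\sum_z zz^{\top}p_\pm(z)$, let $N$ and $A$ be equal to $N_\pm$ and $A_\pm$ on $\Omega_\pm$, and set
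\[
D(f,g)=\frac12\int_{\R^d\setminus\Sigma}N\,\nabla f\cdot A\nabla g\,dx,\qquad D(f)=D(f,f).
\]
A \emph{permeability} is a countable sum $\mu$ of finite Borel measures on $\Sigma$ which charge no polar set. We define
\[
\cE^\mu(f)=D(f)+\int_\Sigma[f]^2\,d\mu\quad\text{for } f\in H,
\]
and $\cE^\mu=+\infty$ outside $H$. This is a Markovian form on $L^2(N\,dx)$, and it is closed by Fatou's lemma. Let $(P_t^\mu)$ be its semigroup. Two permeabilities with the same form are identified.

\begin{definition}
\emph{Partially reflected Brownian motion with permeability $\mu$} is the family $(\PP_x)_{x\notin\Sigma}$ of laws of continuous paths in $\R^d$, started from $x$, with the following property. For $0<t_1<\dots<t_k$ and $g_1,\dots,g_k\in C_c(\R^d)$, the function $x\mapsto\EE_x[\prod_ig_i(X_{t_i})]$ is a continuous version on $\R^d\setminus\Sigma$ of
\begin{equation}\label{eq:fdd}
P^\mu_{t_1}\big(g_1P^\mu_{t_2-t_1}(g_2\cdots P^\mu_{t_k-t_{k-1}}g_k)\big).
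\end{equation}
\end{definition}

There is at most one such family, and it determines $\cE^\mu$. Its existence is part of Theorem~\ref{thm:main}. For $\mu=\beta S$, the form $\cE^\mu$ corresponds to the transmission condition
\[
\tfrac12N_\pm\,\nu\cdot A_\pm\nabla f_\pm=\beta[f],
\]
where $\nu$ is the unit normal pointing into $\Omega_+$. The barrier is reflecting for $\beta=0$ and transparent for $\beta=\infty$. When $d=1$, $\Sigma=\{0\}$, $N=1$ and $A=\sigma^2$, this is \eqref{eq:robin} with $\gamma=2\beta/\sigma^2$.

\subsection{Scaling limits of reversible random walks}

We work directly with the rescaled walks. Set $\eps=n^{-1/2}$ and $\Lambda_n=\eps\Z^d$.

\begin{definition}[Random walk with a thin barrier]
Let $X_n$ be a Markov chain on $\Lambda_n$ which jumps from $x$ to $y$ at rate $nq_n(x,y)$. We say that $(X_n)$ has a \emph{thin barrier} along $\Sigma$ if the following hold.
\begin{itemize}
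\item[(A1)] For every closed ball $B\subset\Omega_\pm$ and all large $n$, we have $q_n(x,y)=p_\pm((y-x)/\eps)$ for all distinct $x,y\in B\cap\Lambda_n$.
\item[(A2)] There are uniformly bounded deme sizes $N_n:\Lambda_n\to(0,\infty)$ with $N_n(x)q_n(x,y)=N_n(y)q_n(y,x)$. On each ball as in (A1), $N_n=N_\pm$ for large $n$.
\item[(A3)] The quantity $v_n(\eta)=\sup_x n\sum_{|y-x|>\eta}q_n(x,y)|y-x|^2$ satisfies $\sup_nv_n(0)<\infty$, and $v_n(\eta)\to0$ for each $\eta>0$.
\end{itemize}
\end{definition}

Thus, within $o(\sqrt n)$ lattice steps of the interface, bonds may be slowed down, deleted or added, and demes may be almost empty. We say that $X_n$ \emph{converges} to a family $(\PP_x)$ if, whenever $x_n\to x\notin\Sigma$, the law of $X_n$ started from $x_n$ converges to $\PP_x$ in the Skorokhod space $D(\R_+,\R^d)$.

The reversible measure and the conductances are
\[
m_n(x)=\eps^dN_n(x),\qquad c_n(x,y)=n\,m_n(x)q_n(x,y).
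\]
Write $\nabla_{xy}f=f(y)-f(x)$. Let $\cT$ be the set of bounded, compactly supported $\varphi\in H$ which are smooth in $\Omega_+$ and vanish outside $\Omega_+$. For $\varphi\in\cT$ and $h>0$, let $W_h$ be the open $h$-neighbourhood of $\Sigma\cap\supp\varphi$, and set
\[
\cC_n(\varphi,h)=\min\Big\{\frac12\sum_{x\in W_h\text{ or }y\in W_h}c_n(x,y)(\nabla_{xy}f)^2\ :\ f=\varphi\text{ on }\Lambda_n\setminus W_h\Big\}.
\]
This is the power dissipated in the barrier when one bank is held at potential $\varphi$ and the other is grounded.

\begin{theorem}\label{thm:main}
Let $(X_n)$ have a thin barrier along $\Sigma$.
\begin{itemize}
\item[(i)] Every subsequence has a further subsequence along which $X_n$ converges to partially reflected Brownian motion, for some permeability $\mu$.
\item[(ii)] The whole sequence converges to partially reflected Brownian motion with permeability $\mu$ if and only if, for all $\varphi\in\cT$,
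\begin{equation}\label{eq:criterion}
\lim_{h\downarrow0}\liminf_{n\to\infty}\cC_n(\varphi,h)=\lim_{h\downarrow0}\limsup_{n\to\infty}\cC_n(\varphi,h)=\int_\Sigma[\varphi]^2\,d\mu .
\end{equation}
If $\mu$ is finite on compact sets, it is enough to take $\varphi=\psi\one_+$ with $\psi\in C_c^\infty(\R^d)$.
\end{itemize}
Conversely, for given $\Sigma$, $N_\pm$ and $p_\pm$, every permeability arises as the limit of some sequence of random walks with a thin barrier.
\end{theorem}

\subsection{Computing the permeability}

Suppose that $\Omega_\pm=\{\pm x_1>0\}$. We call the barrier \emph{periodic} if $N_n$ and $q_n$ are invariant under translation by $\eps\ell_ne_i$ for $2\le i\le d$, where the integers $\ell_n\ge1$ satisfy $\eps\ell_n\to0$. In dimension one this is no restriction. The conductance per unit area of the slab $\{|x_1|<1\}$ is
\[
j_n=\min_f\ (\eps\ell_n)^{1-d}\,\frac12\sum_{x\in\R\times[0,\eps\ell_n)^{d-1}}\ \sum_yc_n(x,y)(\nabla_{xy}f)^2,
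\]
where $f$ is periodic, equal to $0$ for $x_1\le-1$ and to $1$ for $x_1\ge1$. Set $\alpha_\pm=\frac12N_\pm\,e_1\cdot A_\pm e_1$.

\begin{theorem}\label{thm:periodic}
For a periodic thin barrier, $X_n$ converges if and only if $j_n$ has a limit $j$. The permeability is then $\beta S$, where $\beta\in[0,\infty]$ is given by
\[
\frac1j=\frac1{\alpha_-}+\frac1\beta+\frac1{\alpha_+}.
\]
\end{theorem}

In the following examples, $N_n=1$ and $p_+=p_-=p$. Only the \emph{crossing bonds}, which join $\Omega_+$ to its complement, are modified.

\begin{cor}\label{cor:examples}
\begin{itemize}
\item[(a)] \emph{Long-range dispersal.} Let $\Omega_\pm=\{\pm x_1>0\}$, and multiply the rates of all crossing bonds by $b_n\in[0,1]$. Then $X_n$ converges if and only if $\sqrt n\,b_n\to b\in[0,\infty]$, and $\beta=\frac b2\sum_z|z_1|p(z)$.
\item[(b)] \emph{A wall with gates.} Let $d=2$ and $\Omega_\pm=\{\pm x_1>0\}$, and let $p$ be equal to $\sigma^2/2$ on nearest neighbours and to $0$ elsewhere. Delete all crossing bonds except one in every $\ell_n=o(\sqrt n)$. Then $X_n$ converges if and only if the following limit exists in $[0,\infty]$, and $\beta=\sigma^2\gamma/2$ with
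\[
\frac1\gamma=\frac2\pi\lim_{n\to\infty}\frac{\ell_n\log\ell_n}{\sqrt n}.
\]
\item[(c)] \emph{Curved membranes.} Let $d\ge2$, let $\Sigma$ be compact and $C^1$, and let $p$ be as in (b). Let $b_1,\dots,b_d\ge0$ be continuous on $\Sigma$, with $b_i=0$ $S$-a.e.\ on $\{\nu_i=0\}$. Multiply the rate of each crossing bond parallel to $e_i$ by $b_i(s)/\sqrt n$, where $s$ is a point of $\Sigma$ on the bond. Then $X_n$ converges, and $\mu=\frac{\sigma^2}2\sum_ib_i|\nu_i|\,S$.
\end{itemize}
\end{cor}

The choice $b_i=\gamma|\nu_i|$, which is the rule of \cite{FNV}, gives the transmission condition $\partial_\nu f_\pm=\gamma[f]$ of \cite{EFPS} on every compact $C^1$ membrane. Constant $b_i$ give the anisotropic coefficient found in \cite{FT}.

\subsection{Barriers which are not reversible}

Let now $d=1$ and $\Omega_\pm=\{\pm x>0\}$. We only ask that $p_\pm$ be centred, with finite variance $A_\pm$ and with support generating $\Z$. We take $X_n$ non-explosive and replace (A2) and (A3) by two conditions, required for all $T>0$ and all starting points $x_n\to x\notin\Sigma$.
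\begin{itemize}
\item[(B1)] The largest jump of $X_n$ on $[0,T]$ tends to $0$ in probability.
\item[(B2)] $\lim_{h\downarrow0}\limsup_n\EE\int_0^T\one\{|X_n(t)|\le h\}\,dt=0$.
\end{itemize}
Both are necessary for convergence to a continuous process which spends no time at $0$.

\begin{theorem}\label{thm:oned}
Assume (A1), (B1) and (B2). Let $a_\pm^n/2$ be the probability that $X_n$, started from the site nearest to $\pm1/2$, leaves $(-1,1)$ on the opposite side. Then $X_n$ converges if and only if $a_+^n$ and $a_-^n$ have limits $a_+$ and $a_-$.

In that case $a_0=1-a_+-a_-$ is non-negative. The limit is continuous, spends no time at $0$ and is Markov on $\R\setminus\{0\}$. For $\lambda>0$ and $g\in C_c(\R)$, its resolvent $u(x)=\EE_x\int_0^\infty e^{-\lambda t}g(X_t)\,dt$ is the unique bounded solution of
\begin{equation}\label{eq:oned}
\lambda u-\tfrac12A_\pm u''=g\ \text{ on }\Omega_\pm,\qquad\big(u'(0^-),[u],u'(0^+)\big)\in\R\,(a_-,a_0,a_+).
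\end{equation}
Every non-negative triple with sum one occurs. Moreover, (B2) follows from (A1) and (B1) if $X_n$ has an invariant measure $\eps N_n$, with $N_n$ bounded and equal to $N_\pm$ away from $0$ as in (A2).
\end{theorem}

For example, take the walk with nearest-neighbour rates $\sigma^2/2$, and multiply the rate of each bond $e$ within $o(\sqrt n)$ steps of the origin by an arbitrary $b_n(e)>0$. The exit probabilities are ratios of resistances. Hence $X_n$ converges if and only if
\[
\frac1\gamma=\lim_{n\to\infty}\frac1{\sqrt n}\sum_e\Big(\frac1{b_n(e)}-1\Big)
\]
exists in $[0,\infty]$. Then $a_\pm=1/(2+1/\gamma)$, and \eqref{eq:oned} gives \eqref{eq:robin}. The theorem of \cite{For} is the case of $K$ equal factors.

\begin{remark}
For $d\ge2$, reversibility cannot be dropped from Theorem~\ref{thm:main}, even if the uniform measure is invariant. Take the nearest-neighbour walk on $\Z^2$ with rates $\sigma^2/2$, but with vertical rates $\sigma^2$ upwards and $0$ downwards on the line $x_1=0$. In the limit, the second coordinate has a drift proportional to the local time of the first at $0$, so the limit is not reversible. This is the sliding phenomenon of \cite{BPP}.
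\end{remark}

\section{Construction of the limit}\label{sec:construction}

In Sections~\ref{sec:construction} to \ref{sec:computation} we assume (A1)--(A3). Choose $\eta_n\to0$ so slowly that $\eta_n/\eps\to\infty$ and $v_n(\eta_n)=o(\eta_n^2)$. Jumps longer than $\eta_n$ then occur at a rate which tends to $0$ uniformly. Deleting them changes the law of $X_n$ on $[0,T]$ by $o(1)$ in total variation, and the generator by $o(1)$ in operator norm. It changes $\cC_n$ and $j_n$ by $o(1)$, since the minimisers may be taken uniformly bounded. We therefore \emph{assume that no bond is longer than $\eta_n$}, with (A1) holding for the remaining bonds.

Let $\|\cdot\|_n$ be the norm of $\ell^2(m_n)$, let $P^n_t=e^{tL_n}$ be the semigroup of $X_n$, and set
\[
\cE_n(f,g)=\frac12\sum_{x,y}c_n(x,y)\nabla_{xy}f\,\nabla_{xy}g,\qquad\cE_n(f)=\cE_n(f,f).
\]
Functions on $\Lambda_n$ are regarded as step functions on the cubes $x+[0,\eps)^d$. We write $f_n\to f$ if $N_n^{1/2}f_n\to N^{1/2}f$ in $L^2(\R^d)$. Since $N_n\to N$ boundedly off $\Sigma$, this is equivalent to $\int(f_n-f)^2N_n\,dx\to0$. Such a sequence is \emph{admissible} if $\cE_n(f_n)$ is bounded.

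We say that $\cE_n$ \emph{$\Gamma$-converges} to $F$ if $F(f)\le\liminf\cE_n(f_n)$ whenever $f_n\to f$, and if each $f$ has a \emph{recovery sequence} $f_n\to f$ with $\cE_n(f_n)\to F(f)$. This section proves the following two results.

\begin{proposition}\label{prop:gamma}
Every subsequence of $(\cE_n)$ has a further subsequence which $\Gamma$-converges to $\cE^\mu$ for some permeability $\mu$. Along it, $P_t^nf_n\to P_t^\mu f$ whenever $f_n\to f$ and $t>0$.
\end{proposition}

\begin{proposition}\label{prop:realise}
For every permeability $\mu$ there are random walks with a thin barrier for which $\cE^\mu$ is the only $\Gamma$-limit point of $(\cE_n)$.
\end{proposition}

\subsection{Estimates away from the barrier}

Let $\cS=C_c^\infty(\R^d)+\R$, and set
\[
T_n(g;\varphi,f)=\frac12\sum_{x,y}c_n(x,y)g(x)\nabla_{xy}\varphi\,\nabla_{xy}f,\qquad T(g;\varphi,f)=\frac12\int_{\R^d\setminus\Sigma}Ng\,\nabla\varphi\cdot A\nabla f\,dx.
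\]
The symmetry of $c_n$ gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
\cE_n(f,\varphi g)=T_n(\varphi;g,f)+T_n(g;\varphi,f).
\end{equation}
By (A3) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|T_n(g;\varphi,f)|\le C\,\mathrm{Lip}(\varphi)\,\|g\|_n\,\cE_n(f)^{1/2}.
\end{equation}
Similarly, (A3) shows that multiplication by $\varphi\in\cS$ preserves admissible sequences.

\begin{lemma}\label{lem:bulk}
Suppose that $\|f_n\|_n+\cE_n(f_n)$ is bounded. Then $(f_n)$ is relatively compact in $L^2_{\rm loc}(\R^d\setminus\Sigma)$. If it converges to $f$ in this space, then $f\in H$, and for $\varphi\in\cS$:
\begin{itemize}
\item[(a)] $\liminf T_n(\varphi;f_n,f_n)\ge T(\varphi;f,f)$ if $\varphi\ge0$;
\item[(b)] $T_n(g_n;\varphi,f_n)\to T(g;\varphi,f)$ if $g_n\to g$.
\end{itemize}
\end{lemma}

\begin{proof}
By (A1) and (A2), the quotients $(f_n(\cdot+\eps z)-f_n)/\eps$ are bounded in $L^2_{\rm loc}(\Omega_\pm)$ for $z\in\supp p_\pm$. This extends to all $z\in\Z^d$, because the support generates $\Z^d$. The Kolmogorov--Riesz theorem gives compactness, and the quotients converge weakly to $z\cdot\nabla f$.

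To get (a), restrict the sum to $x$ in a compact set $K\subset\R^d\setminus\Sigma$ and to $|y-x|\le R\eps$. Use weak lower semicontinuity, and let $K$ and $R$ increase. The case $\varphi=1$ shows that $f\in H$.

In (b), the sum restricted in the same way converges, being a finite sum of pairings of a strongly and a weakly convergent sequence. As in \eqref{eq:CS}, the remaining terms are at most
\[
C\|g_n\one_{K^c}\|_n+C\Big(\sum_{|z|>R}|z|^2(p_+(z)+p_-(z))\Big)^{1/2}.
\]
The upper limit of this bound is small for large $K$ and $R$, since $\Sigma$ has zero Lebesgue measure.
\end{proof}

Taking for $g_n$ a cut-off function, we see that $\cE_n(\varphi)\to D(\varphi)$ for $\varphi\in C_c^\infty(\R^d)$. Moreover, \eqref{eq:leibniz} and (b) show that for admissible $f_n\to f$, $g_n\to g$ and $\varphi\in\cS$,
\begin{equation}\label{eq:comm}
\begin{aligned}
\cE_n(\varphi f_n,g_n)-\cE_n(f_n,\varphi g_n)&=T_n(f_n;\varphi,g_n)-T_n(g_n;\varphi,f_n)\\
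&\longrightarrow D(\varphi f,g)-D(f,\varphi g).
\end{aligned}
\end{equation}
The barrier has disappeared from this limit. This is what makes the limiting interaction local.

\subsection{The limiting form}

On a separable Hilbert space, every sequence of non-negative quadratic forms has a $\Gamma$-convergent subsequence, and the limit is a lower semicontinuous quadratic form \cite[Theorems~8.5 and 11.10]{DM}. We apply this to $u\mapsto\cE_n(N_n^{-1/2}u)$, extended by $+\infty$ outside step functions. So we may suppose that $\cE_n$ $\Gamma$-converges to a closed form $F$.

Normal contractions decrease $\cE_n$, so $F$ is Markovian. In particular \cite[Theorem~1.4.2]{FOT},
\begin{equation}\label{eq:algebra}
F(fg)^{1/2}\le\|f\|_\infty F(g)^{1/2}+\|g\|_\infty F(f)^{1/2}\qquad(f,g\in\Dom F\cap L^\infty).
\end{equation}
By Lemma~\ref{lem:bulk}, $\Dom F\subset H$ and $G=F-D$ is a non-negative form on $\Dom F$. We have $F=D$ on $C_c^\infty(\R^d)$, hence on $H^1$ by lower semicontinuity. By the Cauchy--Schwarz inequality,
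\begin{equation}\label{eq:kernel}
G(f,\varphi)=0\qquad(f\in\Dom F,\ \varphi\in H^1).
\end{equation}

\begin{lemma}\label{lem:recovery}
Let $f,g\in\Dom F$ and $\varphi\in\cS$.
\begin{itemize}
\item[(a)] If $f_n$ is a recovery sequence for $f$ and $g_n\to g$ is admissible, then $\cE_n(f_n,g_n)\to F(f,g)$.
\item[(b)] Admissible recovery sequences are stable under addition and under multiplication by $\varphi$.
\item[(c)] $G(\varphi f,g)=G(f,\varphi g)$, and $G(f,\varphi f)\ge0$ if $\varphi\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), expand $F(f+tg)\le\liminf\cE_n(f_n+tg_n)$ and let $t\to0$ from both sides.

Conversely, let $f_n\to f$ be admissible, with $\cE_n(f_n,r_n)\to0$ for all admissible $r_n\to0$. Take $r_n=f_n-f_n'$, where $f_n'$ is a recovery sequence for $f$. By (a), $\cE_n(r_n)\to0$, so $f_n$ is a recovery sequence too. This characterisation is linear, and \eqref{eq:comm} shows that it is stable under multiplication by $\varphi$. This proves (b).

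The first claim in (c) is \eqref{eq:comm} for recovery sequences. For the second, \eqref{eq:leibniz} and Lemma~\ref{lem:bulk} give
\[
F(f,\varphi f)=\lim\cE_n(f_n,\varphi f_n)\ge T(\varphi;f,f)+T(f;\varphi,f)=D(f,\varphi f).\qedhere
\]
\end{proof}

\subsection{The permeability measure}

We now show that $F=\cE^\mu$ for some $\mu$, using standard tools of Dirichlet forms and capacitary measures. Let $\cA=H^1\cap L^\infty$ and
\[
V=\{g\in\cA:g\one_+\in\Dom F\},\qquad b(g,h)=G(g\one_+,h\one_+).
\]
By \eqref{eq:algebra}, $V$ is an ideal of the algebra $\cA$. A bounded $f\in H$ can be written $f_-+g\one_+$, with $f_-,g\in\cA$ and $g=[f]$ on $\Sigma$. Moreover, a closed Markovian form evaluated at $f$ is the limit of its values at the truncations of $f$. In view of \eqref{eq:kernel}, it therefore suffices to find $\mu$ such that
\begin{equation}\label{eq:goal}
V=\Big\{g\in\cA:\int g^2d\mu<\infty\Big\},\qquad b(g,g)=\int g^2d\mu\quad(g\in V).
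\end{equation}

\paragraph*{Energy measures}
Let $g\in V$. By Lemma~\ref{lem:recovery}(c), the functional $\varphi\mapsto b(g,\varphi g)$ is positive on $\cS$. On $C_c^\infty(\R^d)$ it is thus given by a measure $\kappa_g$, of mass at most $b(g,g)$. By \eqref{eq:kernel}, this measure is carried by $\Sigma$.

Suppose that $\varphi_k\to\varphi$ in $H^1$, with $\sup_k\|\varphi_k\|_\infty<\infty$. By \eqref{eq:algebra}, $\varphi_kg\one_+$ is bounded in the Hilbert space $\Dom F$, so it converges weakly there to $\varphi g\one_+$. Since $0\le G\le F$, we get $b(h,\varphi_kg)\to b(h,\varphi g)$ for all $h\in V$.

For a compact polar set $K$, we can choose smooth $\varphi_k\to0$ with $\one_K\le\varphi_k\le1$. Hence $\kappa_g$ charges no polar set. Next, each $\varphi\in\cA$ is the limit, in $H^1$ and q.e., of a uniformly bounded sequence in $C_c^\infty(\R^d)$. It follows that
\[
b(\varphi g,h)=b(g,\varphi h),\qquad b(g,\varphi g)=\int\varphi\,d\kappa_g\qquad(\varphi\in\cA,\ g,h\in V).
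\]
In particular $\int\varphi h^2d\kappa_g=b(gh,\varphi gh)$, which is symmetric in $g$ and $h$. Thus
\begin{equation}\label{eq:swap}
h^2\kappa_g=g^2\kappa_h.
\end{equation}
Finally, let $\varphi_k=\min(1,k|g|)$. Then $\varphi_kg\to g$ in $H^1$, so the lower semicontinuity of $F$ gives $b(g,g)\le\lim\int\varphi_k^2d\kappa_g=\kappa_g(g\ne0)$. Therefore
\begin{equation}\label{eq:mass}
b(g,g)=\kappa_g(\Sigma)=\kappa_g(g\neq0).
\end{equation}

\paragraph*{Definition of $\mu$}
Take $(g_k)$ dense in $V$ for the norm of $H^1$. Set $w=\sum_kt_k|g_k|$, with $t_k>0$ so small that the series converges in $L^\infty$, in $H^1$ and, after multiplication by $\one_+$, in $\Dom F$. Then $w\in V$, and every $g\in V$ vanishes q.e.\ on $\{w=0\}$. Since $V$ contains $C_c^\infty(\R^d\setminus\Sigma)$, this set coincides with $Z=\Sigma\cap\{w=0\}$ up to a polar set.

For each finite measure $\lambda$ on $Z$ charging no polar set, $\{g\in H^1:g=0\ \lambda\text{-a.e.}\}$ is closed in $H^1$. The intersection of these sets is $\{g:g=0\text{ q.e.\ on }Z\}$. By separability, countably many of them have the same intersection. Summing the corresponding measures with small weights, we obtain one such measure $\lambda_0$ for which $g=0$ $\lambda_0$-a.e.\ implies $g=0$ q.e.\ on $Z$. Define
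\[
\mu=\one_{\{w>0\}}w^{-2}\kappa_w+\infty\cdot\lambda_0.
\]
This is a permeability. By \eqref{eq:swap} and \eqref{eq:mass}, $b(g,g)=\int g^2d\mu$ for all $g\in V$.

Conversely, let $g\in\cA$ satisfy $\int g^2d\mu<\infty$. Then $g=0$ q.e.\ on $\{w=0\}$. We claim that $F(g\one_+)\le D(g\one_+)+\int g^2d\mu$, which will prove \eqref{eq:goal}. By splitting $g$ into its positive and negative parts, multiplying by cut-off functions and using lower semicontinuity, we may assume that $g\ge0$ has compact support.

Given $\delta>0$, choose an open set $O$ of capacity less than $\delta$, outside which $g$ and $w$ are continuous and $w=0$ implies $g=0$. On the compact set $\{g\ge\delta\}\setminus O$, we have $w\ge c$ for some $c>0$. Choose $e\ge\one_O$ with $\|e\|_{H^1}^2<\delta$, and set
\[
h=\big((g-\delta)^+-\|g\|_\infty e\big)^+.
\]
Then $h=0$ a.e.\ on $\{w<c\}$, so $h=\psi w$ with $\psi=h/\max(w,c)\in\cA$. Hence $h\in V$ and $b(h,h)=\int h^2d\mu\le\int g^2d\mu$. As $\delta\to0$, $h\to g$ in $H^1$, and the claim follows by lower semicontinuity.

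\subsection{Convergence of the semigroups}

\begin{proof}[End of the proof of Proposition~\ref{prop:gamma}]
Let $g\in C_c(\R^d)$ and $u_n=(1-L_n)^{-1}g$. Then $\|u_n\|_\infty\le\|g\|_\infty$ and $\|u_n\|_n^2+\cE_n(u_n)\le\|g\|_n^2$. For large $R$, take $\chi\in\cS$ with $0\le\chi\le1$ and $\mathrm{Lip}(\chi)\le2/R$, equal to $0$ on $B(0,R)$ and to $1$ outside $B(0,2R)$. Testing the equation against $\chi^2u_n$ and using \eqref{eq:leibniz} and \eqref{eq:CS}, we get
\[
\|\chi u_n\|_n^2=-\cE_n(u_n,\chi^2u_n)\le C/R.
\]
Together with Lemma~\ref{lem:bulk} and the uniform bound, this shows that every subsequence of $(u_n)$ has a further subsequence with $u_n\to u$ for some $u$. Now $u_n$ minimises $\cE_n(v)+\|v-g\|_n^2$. By $\Gamma$-convergence, $u$ is the unique minimiser of $\cE^\mu(v)+\|v-g\|^2_{L^2(Ndx)}$, that is, $u=(1-L)^{-1}g$ for the generator $L$ of $\cE^\mu$.

Let $I_n$ and $I$ be the isometries $f\mapsto N_n^{1/2}f$ and $f\mapsto N^{1/2}f$ into $L^2(\R^d)$. By density, we have proved the strong convergence of the self-adjoint contractions
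\begin{equation}\label{eq:resolvent}
I_n(1-L_n)^{-1}I_n^*\longrightarrow I(1-L)^{-1}I^*.
\end{equation}
Apply to both sides the continuous function $s\mapsto e^{t-t/s}$ on $[0,1]$, which vanishes at $0$. By polynomial approximation, $I_nP^n_tI_n^*\to IP_t^\mu I^*$ strongly.
\end{proof}

\subsection{Every permeability occurs}

\begin{proof}[Proof of Proposition~\ref{prop:realise}]
We use Mosco convergence, which is $\Gamma$-convergence with the lower bound also required along weakly convergent sequences. It implies strong convergence of the resolvents \cite[Theorem~2.4.1]{Mos}. Strong convergence of contractions of $L^2$ is metrisable, so we may approximate in three steps and then take a diagonal sequence.

\emph{Step 1.} If $\lambda$ is finite and charges no polar set, then $r^{2-d}\lambda(B(s,r))\to0$ as $r\to0$, for $\lambda$-a.e.\ $s$. This is clear for $d=1$, and for $d=2$ since there are no atoms. For $d\ge3$ it holds wherever the Newtonian potential of $\lambda$ is finite, which is q.e. By Egorov's theorem we can thus write $\mu=\sum_i\lambda_i$, where each $\lambda_i$ is finite, has compact support in one Lipschitz chart, and satisfies $\sup_xr^{2-d}\lambda_i(B(x,r))\to0$. The forms of the partial sums increase to $\cE^\mu$, so they converge in Mosco's sense. We may therefore assume that the sum is finite. Then
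\begin{equation}\label{eq:growth}
\mu(B(x,r))\le r^{d-2}\quad\text{for all $x$ and all small $r$.}
\end{equation}

\emph{Step 2.} Let $\tau_i$ be the vertical unit vector of the chart of $\lambda_i$, and let $a=1/(2+2L)$. For small $\eta$ and $s\in\supp\lambda_i$, the closed balls $B(s\pm\eta\tau_i,a\eta)$ lie in $\Omega_\pm$. Let $\rho_\eta$ be a standard even mollifier supported in $B(0,a\eta)$, and set
\[
J^\eta(f)=\sum_i\int k_i(x)\big(f(x+\eta\tau_i)-f(x-\eta\tau_i)\big)^2dx,\qquad k_i=\lambda_i*\rho_\eta.
\]
With $g_{i,\eta}=f_+(\cdot+\eta\tau_i)-f_-(\cdot-\eta\tau_i)$, Jensen's inequality gives
\[
J^\eta(f)=\sum_i\int\rho_\eta*(g_{i,\eta}^2)\,d\lambda_i\ \ge\ \sum_i\int(\rho_\eta*g_{i,\eta})^2\,d\lambda_i.
\]
If $f^\eta\to f$ weakly in $H$ as $\eta\to0$, the corresponding functions $\rho_\eta*g_{i,\eta}$ converge weakly in $H^1$ to $f_+-f_-$. The functional $g\mapsto\int g^2d\lambda_i$ is convex and lower semicontinuous on $H^1$, so $\liminf J^\eta(f^\eta)\ge\int[f]^2d\mu$.

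If $f\in H$ is fixed and bounded, we may take $f_\pm$ bounded. Then $\rho_\eta*(g_{i,\eta}^2)\to(f_+-f_-)^2$ in $H^1$ and boundedly, so $J^\eta(f)\to\int[f]^2d\mu$. Bounded functions form a core of $\cE^\mu$. Hence $D+J^\eta$ converges to $\cE^\mu$ in Mosco's sense.

\emph{Step 3.} Assign the sites of $\Sigma$ to $\Omega_-$. Let $\cE_n^0$ correspond to deme sizes $N_\pm$ and rates $p_\pm$ within each side, with no bond between the sides. For $\psi\in C_c^\infty(\R^d)$ we have $\cE^0_n(\psi\one_+)\to D(\psi\one_+)$. By Proposition~\ref{prop:gamma}, $\cE_n^0$ therefore $\Gamma$-converges to $D$.

Fix $\eta$, and choose $z_{n,i}\in\Lambda_n$ tending to $\eta\tau_i$. For each $i$ and each $x\in\Lambda_n$, add a conductance $\eps^dk_i(x)$ between $x-z_{n,i}$ and $x+z_{n,i}$. The added energy converges to $J^\eta$ along all sequences which converge in $L^2_{\rm loc}(\R^d\setminus\Sigma)$. By Lemma~\ref{lem:bulk}, the new forms converge to $D+J^\eta$ in Mosco's sense. For large $n$, the added bonds lie within $3\eta$ of $\Sigma$ and have length at most $3\eta$. By \eqref{eq:growth}, they increase $v_n(0)$ by at most
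\[
C\eta^{2-d}\sup_x\mu(B(x,3\eta))\le C',
\]
where $C'$ depends only on $d$, $L$ and $N_\pm$.

A diagonal sequence with $\eta\to0$ thus satisfies (A1)--(A3), and its resolvents converge to that of $\cE^\mu$. By \eqref{eq:resolvent}, each of its $\Gamma$-limit points is $\cE^\mu$.
\end{proof}

\section{Scaling limit of random walks with a thin barrier}\label{sec:convergence}

Theorem~\ref{thm:main} follows from Section~\ref{sec:construction} and three lemmas. The first uses only (A1) and (B1), and allows centred rates $p_\pm$ which are not symmetric. Note that (A3) implies (B1).

\begin{lemma}\label{lem:smooth}
Let $x_n\to x$, and let $B\subset\Omega_\pm$ be a closed ball with $x$ in its interior. Start $X_n$ from $x_n$.
\begin{itemize}
\item[(a)] $X_n$ can be coupled with the homogeneous walk with rates $np_\pm$ so that, with probability tending to one, they agree on $[0,T]$ until they leave $B$.
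\item[(b)] Let $\delta>0$ and let $t_0>0$ be small enough. For large $n$, the law of $X_n(t_0)$ is within $\delta$ in total variation of a measure on $B$ giving mass at most $C(t_0)\eps^d$ to each site.
\item[(c)] If $y_n\to x$ and $t>0$, the total variation distance between the laws of $X_n(t)$ started from $x_n$ and from $y_n$ tends to $0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:tight}
If $x_n\to x\notin\Sigma$, the laws of $X_n$ started from $x_n$ are tight, and their limit points are carried by continuous paths.
\end{lemma}

\begin{lemma}\label{lem:conductance}
If $\cE_n$ $\Gamma$-converges to $\cE^\mu$, then \eqref{eq:criterion} holds for all $\varphi\in\cT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a subsequence as in Proposition~\ref{prop:gamma}. With $t_i$ and $g_i$ as in \eqref{eq:fdd}, set $u_n(x)=\EE_x[\prod_ig_i(X_n(t_i))]$. Applying Proposition~\ref{prop:gamma} repeatedly, we get $u_n\to u$, where $u$ is the function \eqref{eq:fdd}. By Lemma~\ref{lem:smooth}(c) and the Markov property, $u_n(x_n)-u_n(y_n)\to0$ whenever $x_n,y_n\to x\notin\Sigma$. By the Arzel\`a--Ascoli argument, $u$ has a continuous version on $\R^d\setminus\Sigma$, and $u_n\to u$ locally uniformly there. Together with Lemma~\ref{lem:tight}, this proves (i).

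Since the limiting process determines its form, $X_n$ converges to the process with permeability $\mu$ if and only if $\cE^\mu$ is the only $\Gamma$-limit point of $(\cE_n)$. The last assertion of the theorem therefore follows from Proposition~\ref{prop:realise}, and the necessity of \eqref{eq:criterion} from Lemma~\ref{lem:conductance}.

Assume now \eqref{eq:criterion}, and let $\cE^{\mu'}$ be a $\Gamma$-limit point. By Lemma~\ref{lem:conductance}, $\int[\varphi]^2d\mu'=\int[\varphi]^2d\mu$ for all $\varphi\in\cT$. Every compactly supported $g\in\cA$ agrees on $\Sigma$ with the jump of some $\varphi\in\cT$. Indeed, solve $v=\Delta v$ in $\Omega_+$ with $v-g\in H^1_0(\Omega_+)$, and multiply $v\one_+$ by a cut-off function equal to $1$ on $\supp g$. By monotone convergence, $\int g^2d\mu'=\int g^2d\mu$ for all $g\in H^1$, so $\cE^{\mu'}=\cE^\mu$. If $\mu$ is finite on compact sets, the equalities $\int\psi^2d\mu'=\int\psi^2d\mu$ for $\psi\in C_c^\infty(\R^d)$ already give $\mu'=\mu$.
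\end{proof}

\subsection{Smoothing before the barrier is reached}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $B'\subset\Omega_\pm$ be a slightly larger concentric ball. The two walks have the same rates between sites of $B'$. They can thus move together until one of them jumps from $B$ to the complement of $B'$. Such a jump occurs before time $T$ with vanishing probability, by (B1) and because $p_\pm$ has finite variance. This proves (a).

By Donsker's theorem, the homogeneous walk stays in $B$ up to time $t_0$ with probability close to one if $t_0$ is small. By the local limit theorem for centred walks with finite variance \cite[Section~7]{Spi}, its transition probabilities at time $t_0$, divided by $\eps^d$, converge uniformly to a Gaussian density. This gives (b). By Scheff\'e's lemma, it also shows that the upper limit of the distance in (c) at time $t_0$ is small when $t_0$ is small. That distance is non-increasing in time, so (c) follows.
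\end{proof}

\subsection{Tightness}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Let $\omega_\delta$ be the modulus of continuity on $[0,T]$. We must show that $\omega_\delta(X_n)\to0$ in probability as $n\to\infty$ and then $\delta\to0$. By Lemma~\ref{lem:smooth}(a),(b) and the Markov property at time $t_0$, we may assume that $X_n$ starts from a measure $\rho_n\le Cm_n$ supported in a fixed ball $B(0,R_0)$. Consider the martingale
\[
M_t=X_n(t)-X_n(0)-\int_0^tb_n(X_n(s))\,ds,\qquad b_n(x)=n\sum_yq_n(x,y)(y-x).
\]
Its jumps are at most $\eta_n$, and its variance per unit time is bounded. Hence $\exp(\theta\cdot M_t-C|\theta|^2t)$ is a supermartingale for $|\theta|\le1/\eta_n$. Taking $|\theta|=\delta^{-1/2}$, we find that for $\delta\ge\eta_n^2$,
\begin{equation}\label{eq:exp}
\sup_x\PP_x\Big(\sup_{s\le\delta}|M_s|>r\Big)\le Ce^{-cr/\sqrt\delta},\qquad\sup_x\PP_x\big(\omega_\delta(M)>r\big)\le C\Big(1+\frac T\delta\Big)e^{-cr/\sqrt\delta}.
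\end{equation}
Let $\hat M$ be the same functional of the path reversed at time $T$. Following \cite{LZ}, we note that the drifts cancel: outside jump times,
\begin{equation}\label{eq:LZ}
2\big(X_n(t)-X_n(0)\big)=M_t+\hat M_{T-t}-\hat M_T.
\end{equation}
By reversibility of $m_n$, for every measurable set $E$ of paths and every $R\ge1$,
\begin{equation}\label{eq:reverse}
\PP_{\rho_n}\big(\hat M\in E,\ |X_n(T)|\le R\big)\le CR^d\sup_x\PP_x(M\in E).
\end{equation}
We split according to the integer part of $|X_n(T)|$. For integers $R>R_0$, \eqref{eq:exp}--\eqref{eq:reverse} yield
\[
\PP_{\rho_n}\big(|X_n(T)|\ge R\big)\le Ce^{-c(R-R_0)/\sqrt T}+C\sum_{k\ge R}(k+1)^de^{-c(k-R_0)/\sqrt T}.
\]
This tends to $0$ as $R\to\infty$, uniformly in large $n$. On the event $\{|X_n(T)|\le R\}$, we bound $\omega_\delta(\hat M)$ by \eqref{eq:reverse} and \eqref{eq:exp}. Since $2\omega_\delta(X_n)\le\omega_\delta(M)+\omega_\delta(\hat M)$ by \eqref{eq:LZ}, the lemma follows.
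\end{proof}

\subsection{The conductance of the barrier}

\begin{proof}[Proof of Lemma~\ref{lem:conductance}]
Let $\chi\in C_c^\infty(W_h)$ be equal to $1$ near $\Sigma\cap\supp\varphi$. Then $(1-\chi)\varphi$ belongs to $C_c^\infty(\R^d\setminus\Sigma)$ and equals $\varphi$ outside $W_h$. As $\partial W_h$ has zero Lebesgue measure, the energy of $\varphi$ on the bonds with both ends outside $W_h$ converges to $T(\one_{W_h^c};\varphi,\varphi)$. This tends to $D(\varphi)$ as $h\to0$. So it suffices to prove that
\[
\hat\cC_n(h)=\min\{\cE_n(f):f=\varphi\text{ outside }W_h\}
\]
tends to $\cE^\mu(\varphi)$, in the sense of \eqref{eq:criterion}.

Suppose that $\cE^\mu(\varphi)<\infty$, and let $u_n$ be a recovery sequence for $\varphi$. By Lemma~\ref{lem:recovery}(b), $\chi u_n+(1-\chi)\varphi$ is another one, and it equals $\varphi$ outside $W_h$. Hence $\limsup_n\hat\cC_n(h)\le\cE^\mu(\varphi)$.

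For the lower bound, suppose that $\liminf_n\hat\cC_n(h)$ is finite. The minimisers may be taken bounded by $\|\varphi\|_\infty$, and they are supported in a fixed compact set. By Lemma~\ref{lem:bulk}, they have a limit point $f_h$ with $\cE^\mu(f_h)\le\liminf_n\hat\cC_n(h)$. Since $|f_h|\le\|\varphi\|_\infty$ and $f_h=\varphi$ a.e.\ outside $W_h$, we have $f_h\to\varphi$ in $L^2$ as $h\to0$. We conclude by the lower semicontinuity of $\cE^\mu$.
\end{proof}

\section{Computation of the permeability}\label{sec:computation}

\subsection{Periodic barriers}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Let $f_n$ be a minimiser for $j_n$, with $0\le f_n\le1$. It satisfies $L_nf_n=0$ in the slab. Fix a smooth function $\psi(x_1)$ equal to $0$ for $x_1\le-1$ and to $1$ for $x_1\ge1$. Comparison with $\psi$ shows that $j_n$ is bounded, so $\cE_n(\chi f_n)$ is bounded for every $\chi\in C_c^\infty(\R^d)$.

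Pass to a subsequence along which $\cE_n$ $\Gamma$-converges to $F=\cE^\mu$, $j_n\to j$, and $\chi f_n\to\chi f$ for all such $\chi$. It suffices to prove that $\mu=\beta S$ with $\beta$ as stated, since distinct values of $\beta$ give distinct processes. The function $f$ depends only on $x_1$, because the periods tend to $0$. By Lemma~\ref{lem:bulk}, it is continuous on each side, with $f(-1)=0$ and $f(1)=1$. Let $\theta=f(0^+)-f(0^-)$.

Take $\varphi\in C_c^\infty(\{|x_1|<1\})$, and $\chi=1$ near $\supp\varphi$. Let $g\in\Dom F$ have recovery sequence $g_n$. For large $n$, $\cE_n(\chi f_n,\varphi g_n)=0$ by harmonicity. By \eqref{eq:comm} and Lemma~\ref{lem:recovery}(a), $F(\varphi f,g)=D(\varphi f,g)-D(f,\varphi g)$, that is,
\[
\theta\int\varphi[g]\,d\mu=-D(f,\varphi g).
\]
The choice $g=\chi$ gives $D(f,\varphi)=0$. Thus $\alpha_\pm f'$ is equal to one constant $j'$ on $(-1,0)$ and $(0,1)$. Integrating, we obtain
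\begin{equation}\label{eq:flux}
\frac{j'}{\alpha_-}+\theta+\frac{j'}{\alpha_+}=1,\qquad\theta\int\varphi[g]\,d\mu=j'\int\varphi[g]\,dS.
\end{equation}
If $\theta\ne0$, the choice $g=\chi f$ gives $\mu=(j'/\theta)S$. If $\theta=0$, then $j'>0$, and every $g\in\Dom F$ has zero jump $S$-a.e. In that case $\Dom F=H^1$ and $F=\cE^{\infty\cdot S}$. In both cases $\mu=\beta S$ with $\beta=j'/\theta$, and $1/j'=1/\alpha_-+1/\beta+1/\alpha_+$.

It remains to check that $j=j'$. Since $f_n-\psi$ vanishes outside the slab, $j_n$ is the mutual energy of $f_n$ and $\psi$ per unit area. Let $\zeta\in C_c^\infty(\R^d)$ have integral $1$ over each hyperplane $\{x_1=t\}$ with $|t|\le2$. By periodicity, $j_n=T_n(\zeta;\psi,f_n)+o(1)$. We cut off $\psi$ and $f_n$ away from $\supp\zeta$ and apply Lemma~\ref{lem:bulk}(b), which gives $j=\int j'\psi'\,dx_1=j'$.
\end{proof}

\subsection{Three examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
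(a) By passing to subsequences, we may assume that $\sqrt n\,b_n\to b$. We keep the notation of the previous proof, with $\ell_n=1$, so that $f_n$ depends only on $x_1$. Write $1$ as a sum of first coordinates of elements of $\supp p$. Taking the positive terms first, we join $k$ to $k+1$ without going below $k$. Taking the negative terms first, we do so without going above $k+1$. The energy bound therefore makes $f_n$ uniformly $\frac12$-H\"older on each side. In particular, $f_n(\eps k)$ tends to $f(0^+)$ for fixed $k\ge1$, and to $f(0^-)$ for fixed $k\le0$.

If $b=\infty$, the bound on the energy of the crossing bonds forces $\theta=0$, so $\beta=\infty$. If $b<\infty$, we compute $j_n$ as the mutual energy of $f_n$ and $\one_+$:
\[
j_n=\sqrt n\,b_n\sum_{z_1>0,\ \eps|z|\le\eta_n}p(z)\sum_{k=1}^{z_1}\big(f_n(\eps k)-f_n(\eps(k-z_1))\big)\longrightarrow b\,\theta\sum_{z_1>0}z_1p(z),
\]
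by dominated convergence. By \eqref{eq:flux}, $\theta\ne0$, and $\beta=j/\theta$ is as stated.

(b) Write $\ell=\ell_n$. Consider $(\Z/\ell\Z)\times\{0,\dots,M\}$ with unit conductances, grounded at height $M\ge\ell$. By Fourier transform in the first variable, the resistance from $(0,0)$ to the ground is
\[
\frac M\ell+\frac1\ell\sum_{k=1}^{\ell-1}\frac1{\cosh\lambda_k-1+\sinh\lambda_k\coth(M\lambda_k)},\qquad\cosh\lambda_k=2-\cos\frac{2\pi k}\ell,\quad\lambda_k>0.
\]
For $k\le\ell/2$, the summands of indices $k$ and $\ell-k$ equal $\frac\ell{2\pi k}+O(1+\ell e^{-ck})$. The resistance is thus $M/\ell+\frac1\pi\log\ell+O(1)$. One period of the slab consists of two such cylinders, with $M=\sqrt n+O(1)$, in series with the gate. Hence
\[
\frac1{j_n}=\frac2{\sigma^2}\Big(2+\frac2\pi\,\eps\ell_n\log\ell_n+o(1)\Big),
\]
and Theorem~\ref{thm:periodic} applies with $\alpha_\pm=\sigma^2/2$.

(c) Put a mass $\eps^{d-1}$ at the point $s$ of each crossing bond parallel to $e_i$. The limit points of these measures are at most $CS$. On $\{\nu_i\ne0\}$, the surface is locally a graph over $e_i^\perp$, so they equal $|\nu_i|S$ there. As $b_i=0$ a.e.\ on $\{\nu_i=0\}$, the measures weighted by $b_i$ converge to $b_i|\nu_i|S$.

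We check \eqref{eq:criterion} for $\varphi=\psi\one_+$. The competitor $f=\varphi$ gives $\limsup_n\cC_n(\varphi,h)\le\int\psi^2d\mu+O(h)$. For the lower bound, fix $\eta>0$ and keep the crossing bonds parallel to $e_i$ with $|\nu_i(s)|>\eta$ and $\psi(s)\ne0$, for each $i$. Prolong each of them along its line, in both directions, up to the first sites outside $W_h$. For small $h$ and large $n$, these segments have length at most $Ch/\eta$, cross $\Sigma$ once and have no bond in common. By the series law, any competitor has energy at least
\[
\frac{\sigma^2}2\,\eps^{d-1}\,\frac{b_i(s)\big(\psi(s)^2-Ch/\eta\big)}{1+Cb_i(s)h/\eta}
\]
on each of them. We sum over the segments, and let $n\to\infty$, then $h\to0$, then $\eta\to0$.
\end{proof}

\section{Non-reversible barriers in dimension one}\label{sec:oned}

\begin{proof}[Proof of Theorem~\ref{thm:oned}]
\emph{Tightness.} We adapt an argument of \cite{IP,For}. Let $x_n\to x\neq0$ and fix $0<h<R$. Let $Y_n(t)$ be the sum of the jumps of size at most $h/2$ which $X_n$ makes from $\{h<|y|<R\}$ up to time $t$. By (A1), $Y_n$ is a martingale up to a drift which is uniformly $o(1)$. Its variance per unit time is at most $\max(A_+,A_-)$, and its largest jump tends to $0$ in probability. By Aldous's criterion, $(Y_n)$ is tight with continuous limit points. By Doob's inequality, $\limsup_n\EE\sup_{t\le T}Y_n(t)^2\le CT$, with $C$ independent of $h$ and $R$.

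By (B1), we may assume that $X_n$ has no jump larger than $h/2$. Splitting a time interval at the first and last visits to $[-h,h]$, we find that, until $X_n$ leaves $(-R,R)$,
\[
|X_n(t)-X_n(s)|\le3h+2\sup_{s\le s'\le t'\le t}|Y_n(t')-Y_n(s')|.
\]
Thus $X_n$ is unlikely to leave $(-R,R)$ before time $T$ if $R$ is large. Since $h$ is arbitrary, $(X_n)$ is tight with continuous limit points.

\emph{Limit points.} By Lemma~\ref{lem:smooth}(c) and a diagonal argument, every subsequence has a further subsequence along which the functions $x\mapsto\EE_x[\prod_ig_i(X_n(t_i))]$ converge locally uniformly on $\R\setminus\{0\}$, for rational times and countably many $g_i$ dense in $C_c(\R)$. Along it, $X_n$ converges to a family $(\PP_x)_{x\ne0}$ which is weakly continuous in $x$. The Markov property at time $t$ passes to the limit on $\{X_t\ne0\}$. By weak continuity, it extends to stopping times at which $X\ne0$. By Lemma~\ref{lem:smooth}(a), $X$ is a Brownian motion with variance $A_\pm$ until it hits $0$. By (B2), it spends no time at $0$.

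Let $\tau_r$ be the exit time of $(-r,r)$. Let $\chi_h$ be continuous with values in $[0,1]$, equal to $0$ on $[-h,h]$ and to $1$ outside $[-2h,2h]$. Let $f_h$ vanish near $0$ and solve $\frac12A_\pm f_h''=\chi_h$. It\^o's formula on the successive passages from $\pm h$ to $0$ shows that $f_h(X_t)-\int_0^t\chi_h(X_s)\,ds$ is a local martingale. Since $0\le f_h(x)\le Cx^2$, letting $h\to0$ gives
\begin{equation}\label{eq:exit}
\EE_x[\tau_r]\le Cr^2\qquad(0<|x|<r).
\end{equation}

\emph{The boundary condition.} Set $s(x)=\PP_x(X_{\tau_1}=1)$. This function is affine on $(-1,0)$ and on $(0,1)$, with limits $0$ at $-1$ and $1$ at $1$. It is non-decreasing, by continuity of the paths and the strong Markov property. Thus $(a_-,a_0,a_+):=(s'(0^-),[s],s'(0^+))$ is non-negative with sum one. The exit side is an a.s.\ continuous functional of the path, so $a^n_\pm\to a_\pm$ along the subsequence.

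The resolvent $u$ is bounded and solves the differential equation in \eqref{eq:oned}, so it is $C^2$ up to $0$ on each side. For small $r>0$, write $\Delta_ru=u(2r)-u(-2r)$ and $\pi_r=\PP_r(X_{\tau_{2r}}=-2r)$. The strong Markov property and \eqref{eq:exit} give
\[
u(2r)-u(r)=\pi_r\Delta_ru+O(r^2),\qquad ra_+=s(2r)-s(r)=\pi_r\Delta_rs.
\]
Here $\Delta_rs=a_0+2r(a_++a_-)>0$. Setting $t_r=\Delta_ru/\Delta_rs$ and arguing in the same way from $-r$, we get
\[
u'(0^\pm)=a_\pm t_r+O(r).
\]
As $r\to0$, $t_r$ has a finite limit $t$. It equals $[u]/a_0$ if $a_0>0$, and $u'(0^+)+u'(0^-)$ otherwise. Hence $u'(0^\pm)=ta_\pm$ and $[u]=\lim t_r\Delta_rs=ta_0$, which is \eqref{eq:oned}.

\emph{Uniqueness.} The difference of two bounded solutions of \eqref{eq:oned} equals $C_\pm e^{-k_\pm|x|}$ on $\Omega_\pm$, where $k_\pm=\sqrt{2\lambda/A_\pm}$. It satisfies
\[
(k_-C_-,\,C_+-C_-,\,-k_+C_+)=t\,(a_-,a_0,a_+)
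\]
for some $t$. This forces $t(a_-/k_-+a_0+a_+/k_+)=0$, so $C_\pm=0$. The triple therefore determines the resolvent, hence the one-dimensional marginals. Since $\PP_x(X_t=0)=0$ for a.e.\ $t$, the Markov property and the continuity of paths then determine $(\PP_x)$. Conversely, $(\PP_x)$ determines the triple through $s$. So the limit point is unique if and only if $a_\pm^n$ converge.

\emph{The last two assertions.} Take nearest-neighbour rates $\sigma^2/2$. Multiply the rate from $\eps$ to $0$ by $r^+_n\in[0,1]$, and the rate from $0$ to $\eps$ by $r_n^-\in[0,1]$. Then $|X_n-\eps/2|$ is a reflected simple random walk, so (B1) and (B2) hold. The left slope, the jump and the right slope of the exit probability are proportional to $(r_n^-,\eps,r_n^+)$. Choosing $r_n^\pm=\eps a_\pm/a_0$ if $a_0>0$, and $r_n^\pm=a_\pm$ otherwise, we obtain any prescribed triple.

Finally, suppose that $\eps N_n$ is invariant. By Lemma~\ref{lem:smooth}(b), the upper limit of the expectation in (B2) is at most $t_0+\delta T+C(t_0)Th$. Letting $h$, then $t_0$, then $\delta$ tend to $0$ gives (B2).
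\end{proof}

\end{document}
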